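\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand\K{\mathbf K}
\newcommand\F{\mathbf F}
\newcommand\E{\mathbf E}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\FF{\mathbb F}
\newcommand\GG{\mathbb G}
\newcommand\HH{\mathbb H}
\newcommand\VV{\mathbb V}
\newcommand\WW{\mathbb W}
\newcommand\ZZ{\mathbb Z}
\newcommand\tG{\widetilde{\mathbb G}}
\newcommand\hG{\widehat{\mathbb G}}
\newcommand\fg{\mathfrak g}
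\newcommand\fY{\mathfrak Y}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\End{\operatorname{End}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\vol{\operatorname{vol}}
\newcommand\cpt{\mathrm{cpt}}
\newcommand\crit{\mathrm{crit}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Spherical Hecke algebras at an arbitrary level]{Spherical Hecke algebras for two-dimensional local fields at an arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K=\FF_q((x))$, $\F=\K((t))$, and let $G$ be a split, almost simple, simply connected group. Braverman and Kazhdan attached to the subgroup $G(\FF_q[[x]]((t)))\subset G(\F)$ a spherical Hecke algebra $\cH_c$, depending on a level $c$. At the critical level they constructed a commutative subalgebra from the smooth formal curves transversal to $t=0$. We extend their theorem to all formal curves and to all levels for which $q^{c+h^\vee}$ is a root of unity. We then show that, at every level, the resulting algebra is dense in the compactly supported part of $\cH_c$. Hence this part is always commutative, and it is trivial at generic level. Braverman and Kazhdan conjectured these two properties for $\cH_c$ itself. We disprove both conjectures, as well as their density conjecture: we describe $\cH_c$ by means of Moy--Prasad subgroups and find in it, at every level, matrix algebras of all sizes.
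\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\K=\FF_q((x))$ and $\F=\K((t))$. We shall use the rings
$$
\cO=\FF_q[[x]],\quad \cO_\F=\K[[t]],\quad \cA=\cO((t)),\quad \cB=\cA\cap\cO_\F=\FF_q[[x,t]]
$$
and the field $\E=\FF_q((t))$. The ring $\cA$ is a principal ideal domain. Its maximal ideals correspond to the irreducible curves $C\neq\{t=0\}$ in $\operatorname{Spec}\cB$, which we call simply \emph{curves}. If $f_C\in\cB$ is an equation of $C$, then $\E_C=\cA/f_C\cA$ is a finite extension of $\E$. Let $q^{d_C}$ be the cardinality of its residue field.

Let $G$ be a split, almost simple, simply connected group with Lie algebra $\fg$. Fix opposite Borel subgroups $B=TU$ and $B^-$. Let $\Lambda$ be the cocharacter lattice of $T$ and $\Lambda_+$ the set of its dominant elements. Let $h$ and $h^\vee$ be the Coxeter number and the dual Coxeter number, and put
$$
(\lambda,\nu)=\frac1{h^\vee}\sum_{\alpha>0}\la\alpha,\lambda\ra\la\alpha,\nu\ra .
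$$
This is an integer when $\nu\in\Lambda$ and $\lambda$ is a coweight of the adjoint group.

Put $\GG=G(\F)$ and $\HH=G(\cA)$. Let $\hG$ be the canonical central extension of $\GG$ by $\K^*$. Then $\tG=\hG/\cO^*$ is an extension of $\GG$ by $\ZZ$, canonically split over $\HH$ and over $G(\cO_\F)$.

\subsection{The spherical Hecke algebra}\label{SS:BK}
We consider representations of $\tG$ on pro-vector spaces, in the sense of Gaitsgory and Kazhdan \cite{GK1}. A representation has \emph{level} $c\in\CC$ if $1\in\ZZ$ acts by $q^c$. Braverman and Kazhdan \cite{BK} define the spherical Hecke algebra as
$$
\cH_c=\End(\Inv_c),
$$
where $\Inv_c$ is the functor of $\HH$-invariants on representations of level $c$. We set
$$
\zeta=q^{c+h^\vee},
$$
and write $\cH_\crit$ for $\cH_{-h^\vee}$. Let $H_n$ be the ordinary Hecke algebra of $G(\K[t]/t^n)$ with respect to $G(\cO[t]/t^n)$. There are natural homomorphisms $\iota_n:\cH_c\to H_n$.

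A curve is called \emph{good} if it has the form $x=a$ with $a\in t\FF_q[[t]]$. The main result of \cite{BK} (Theorem 1.7; we use the numbering of the arXiv version) is an embedding
\begin{equation}\label{E:BK}
\cR[\Lambda_+]=\bigotimes_{C\text{ good}}\CC[\Lambda_+]\hookrightarrow\cH_\crit .
\end{equation}
It comes with three conjectures (\cite[Conjectures 1.5 and 3.13]{BK}):
\begin{enumerate}
\item[(A)] $\cH_c$ is commutative for all $c$;
\item[(B)] $\cH_c=\CC$ if $\zeta$ is not a root of unity;
\item[(C)] $\iota_n(\cR[\Lambda_+])=\iota_n(\cH_\crit)$ for all $n$.
\end{enumerate}
In this paper we extend \eqref{E:BK} and decide these conjectures.

\subsection{The case of compact support}
Elements of $\cH_c$ can be viewed as $\HH$-invariant twisted distributions on the space $X=\GG/\HH$ (Proposition \ref{P:distr}). Those with compact support form a subalgebra $\cH_c^\cpt$, which contains the image of \eqref{E:BK} when $c=-h^\vee$.

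The role of dominant coweights will be played by the commutative monoid
$$
\cM=\{\tau\in T(\F)\mid \alpha(\tau)\in\cA\text{ for all }\alpha>0\}/T(\cA).
$$
We always represent its elements by elements of $T(\cO_\F)$. For $\tau\in\cM$ and a curve $C$, define a dominant coweight $\lambda_C(\tau)$ of the adjoint group by $\la\alpha,\lambda_C(\tau)\ra=\operatorname{ord}_C\alpha(\tau)$. Put
$$
\cM_c=\{\tau\in\cM\mid \zeta^{\,d_C(\lambda_C(\tau),\nu)}=1\text{ for all curves $C$ and all }\nu\in\Lambda\}.
$$
At the critical level $\cM_c=\cM$.

\begin{Thm}\label{T:main}
Let $c\in\CC$.
\begin{enumerate}
\item For $\tau\in\cM_c$ the integral
$$
v\mapsto\int_{U(\cA)/\tau U(\cA)\tau^{-1}}u\tau v\,du
$$
converges absolutely and defines an element $\mu_\tau\in\cH_c^\cpt$. The map $\tau\mapsto\mu_\tau$ extends to an embedding of algebras $\CC[\cM_c]\hookrightarrow\cH_c^\cpt$.
\item This embedding has dense image: $\iota_n(\CC[\cM_c])=\iota_n(\cH_c^\cpt)$ for all $n$.
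\item The algebra $\cH_c^\cpt$ is commutative. It equals $\CC$ if and only if $\zeta$ is not a root of unity.
\end{enumerate}
\end{Thm}

Here $du$ is the invariant measure for which the image of $U(\cB)$ has volume $1$. The main point in the proof of (2) is a rationality statement: every compact $\HH$-invariant subset of $X$ is a union of orbits of elements of $\cM$.

\medskip\noindent
{\bf Remarks.} 1. The monoid $\cM$ contains $\lambda(f_C)$ for every $\lambda\in\Lambda_+$ and every curve $C$, which may be singular, or inseparable over $\E$. So $\cH_\crit$ contains $\bigotimes_C\CC[\Lambda_+]$, where $C$ runs over all curves. The factors with $C$ good give \eqref{E:BK}, up to the normalization of measures. They do not generate a dense subalgebra of $\cH_\crit^\cpt$ (Section \ref{SS:good}).

\smallskip\noindent
2. In general $\cM$ is not generated by the $\lambda(f_C)$. For $G=SL(2)$ and $q$ odd it contains $\alpha^\vee(\sqrt{x(x-t)})$.

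\subsection{The whole algebra}\label{SS:whole}
Let $\Delta$ be the closed fundamental alcove in the building of $G$ over $\F$, taken with respect to the $t$-adic valuation. For $y\in\Delta$ and $r\geq0$ we have the parahoric subgroup $G_y\subset\GG$ and its Moy--Prasad subgroup $G_{y,r+}$. The quotient $G_y/G_{y,r+}$ is locally compact, and the image of $\HH_y=\HH\cap G_y$ in it is open and compact. This pair has an ordinary Hecke algebra of level $c$. It consists of the $\HH_y$-invariant, finitely supported twisted measures on the discrete set $G_{y,r+}\backslash X$.

Let $\cH_c^r$ be the algebra of families $(\mu_y)_{y\in\Delta}$ of elements of these Hecke algebras such that $\mu_{y'}$ is the push-forward of $\mu_y$ for all $y'$ close to $y$. Only finitely many groups and conditions occur in this definition.

\begin{Thm}\label{T:whole}
Let $c\in\CC$.
\begin{enumerate}
\item We have $\cH_c=\varprojlim\cH_c^r$, and all the maps $\cH_c\to\cH_c^r$ are surjective. Moreover, every homomorphism from a finitely presented algebra to $\cH_c^r$ lifts to $\cH_c$.
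\item For every $l\geq1$ the algebra $\cH_c$ has a subalgebra isomorphic to $\Mat_l(\CC)$ on which $\iota_2$ is injective.
\end{enumerate}
In particular, {\rm(A)} fails at every level, {\rm(B)} fails at every level to which it applies, and {\rm(C)} fails for $n=2$.
\end{Thm}

In this theorem homomorphisms and subalgebras are not required to be unital.

Let us explain why there is no obstruction to lifting. Suppose that a Hecke operator is known in depth $<r$. After a Fourier transform, its component of depth $r$ should be a section of a sheaf on a vector space over $\K$, and the known components prescribe this section on the cone of unstable vectors. Since $\K$ is totally disconnected, the section extends to the whole space. The finitely many relations that it has to satisfy hold on the cone, hence near the cone. We can therefore enforce them by cutting the section off outside a small invariant neighbourhood of the cone.

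\subsection{Relation to earlier work}
The existence of $\mu_\tau$ is proved by the method of \cite{BK}, and we use their convergence theorem for Schubert varieties, which rests on \cite{BD} and \cite{Fa}. In the global theory over a local field, Hecke operators at the critical level have been attached to coloured divisors with separable support, and they are multiplicative in the divisor; see \cite[\S3]{EFK}, \cite{BK2} and \cite[\S1.2]{BK3}. The critical case of Theorem \ref{T:main}(1) is a local counterpart of this.

The closest commutativity result that we know is due to Braverman, Kazhdan, Polishchuk and Wong \cite{BKPW}. It concerns a ``small'' Hecke algebra over finite quotients of the ring of integers of a local field. The algebra $H_2$ itself is known to be non-commutative in general \cite{BKP}; the content of Theorem \ref{T:whole}(2) is that non-commuting elements lift to $\cH_c$. We know of no earlier classification of the elements of $\cH_c^\cpt$ or $\cH_c$.

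The use of distributions in Section \ref{S:distr} follows \cite{GK2}. Section \ref{S:depth} borrows several tools from $p$-adic groups: optimal points and unstable vectors \cite{MP}, coefficient systems and convexity in the building \cite{SS,BKV}, open and closed neighbourhoods of the nilpotent cone \cite{AD}, and affine generic characters \cite{GR}.

As in \cite{BK}, the field $\K$ has positive characteristic. We do not treat the variant of $\cH_c$ defined by $G(\cO_\F)$-coinvariants.

\section{Some results on distributions on $\GG/\HH$}\label{S:distr}

In this section we rewrite $\cH_c$ in elementary terms and compute the cocycle through which the level enters.

\subsection{The space $X$}\label{SS:X}
Let $\Gamma_n\subset G(\cO_\F)$ be the $n$-th congruence subgroup. By \cite[Lemma 3.8]{BK} we have $\GG=G(\cO_\F)\HH$. Hence
$$
X=G(\cO_\F)/G(\cB)=\varprojlim X_n,\qquad X_n=\Gamma_n\backslash X,
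$$
where the $X_n$ are discrete. A closed subset of $X$ is compact if and only if its image in each $X_n$ is finite.

The splitting over $G(\cO_\F)$ identifies $\tG/\HH$ with $X\times\ZZ$. Define $\beta:\tG\times X\to\ZZ$ by $g(p,0)=(gp,\beta(g,p))$. Let $M$ be the vector space with basis $\delta_p$, $p\in X$, and with the action
$$
g\,\delta_p=q^{c\beta(g,p)}\delta_{gp}.
$$
We write $\delta$ for the basis vector at the base point. The space of $\Gamma_n$-coinvariants of $M$ is $\CC[X_n]$. Let $\DD$ be the pro-vector space formed by the $\CC[X_n]$, and let $D=\varprojlim\CC[X_n]$.

Call a subset $Y\subset\tG$ \emph{bounded} if it lies over a Schubert variety. For such $Y$ and any $n$ there is $n'$ with $g\Gamma_{n'}g^{-1}\subset\Gamma_n$ for all $g\in Y$. Moreover, write $g\in Y$ as $zk\gamma$ with $z\in\ZZ$, $k\in G(\cO_\F)$ and $\gamma\in\HH$. Then $\gamma$ stays in a bounded set, and locally the factors can be chosen continuously in $g$. Indeed, Schubert varieties are projective over $\cO$, and the loop group is a Zariski locally trivial torsor over them. It follows that $\DD$ is a representation of level $c$.

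We say that $\mu=(\mu_n)\in D$ has \emph{compact support} if there is a compact $Y\subset X$ such that each $\mu_n$ is carried by the image of $Y$. Then $\mu$ is a distribution on $Y$ in the usual sense, that is, a functional on locally constant functions. If $\mu$ is $\HH$-invariant, so is its support. Invariance of distributions and measures will always refer to the action twisted by $q^{c\beta}$.

\subsection{The functor $\Inv_c$}
Let $\VV$ be a pro-vector space, given by an inverse system $(V_i)$. Recall from \cite{GK1} that an action of $\tG$ on $\VV$ consists of compatible locally constant maps $(Y/\Gamma_n)\times V_j\to V_i$. They are defined for each $i$ and each bounded right $G(\cO_\F)$-invariant set $Y$, once $n$ and $j$ are large. The group $\HH$ carries the structure induced from $\tG$, and $\VV^\HH$ is the largest subobject on which it acts trivially.

\begin{Prop}\label{P:distr}
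The map $\eta\mapsto\eta(\delta)$ is an isomorphism $\cH_c\simeq D^\HH$. An element $\mu\in D^\HH$ acts on $\VV^\HH$ by $w\mapsto\int kw\,d\mu(k)$, where $k$ runs over $G(\cO_\F)/G(\cB)$.
\end{Prop}

\begin{proof}
Let $\WW=\VV^\HH$ be given by the system $(W_j)$, and let $\DD\otimes\WW$ be given by the spaces $\CC[X_n]\otimes W_j$. Fix $i$. For large $n$ and $j$ the action map $G(\cO_\F)/\Gamma_n\times W_j\to V_i$ is right $G(\cB)$-invariant. So $k\delta\otimes w\mapsto kw$ defines a morphism $a:\DD\otimes\WW\to\VV$.

This morphism is $\tG$-equivariant. Indeed, if $g$ runs over a bounded set and $gk=zk'\gamma$, then $\gamma$ runs over a bounded subset of $\HH$. Hence for one large $j$ we have $gkw=q^{cz}k'w$ in $V_i$ for all such $g$, all $k$ and all $w\in W_j$.

For $\mu\in D^\HH$ the morphism $w\mapsto a(\mu\otimes w)$ from $\WW$ to $\VV$ is $\HH$-invariant, so it factors through $\WW$. It is functorial in $\VV$, and for $\VV=\DD$ it takes $\delta$ to $\mu$.

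Conversely, let $\eta\in\cH_c$ and $\mu=\eta(\delta)$. Let $W$ be a vector space. Functoriality for the maps $\DD\to\DD\otimes W$ given by vectors of $W$ shows that $\eta\circ(\delta\otimes1_W)=\mu\otimes1_W$. Functoriality for the maps $\DD\otimes\WW\to\DD\otimes W_j$ gives the same identity for $\WW$. Applying $a$, we see that $\eta$ is the endomorphism attached to $\mu$.
\end{proof}

From now on we identify $\cH_c$ with $D^\HH$. The product is $\mu*\mu'=\int k\mu'\,d\mu(k)$, so the elements with compact support form a subalgebra. We have $\iota_n(\mu)=\mu_n$. By the proposition, convolution with $\mu_n$ is the action of $\mu$ on the space $\mathcal S_c(\hG/\Gamma_n)^\HH$, in terms of which (C) is stated in \cite{BK}. Note that $\bigcap_n\ker\iota_n=0$.

\subsection{A formula for the cocycle}\label{SS:cocycle}
Put $L=\fg(\cA)$, and $L_p=gL$ for $p=g\HH$. Fix $f\in\cB\setminus t\cB$. Then $f^{-1}L/fL$ is a finite-dimensional vector space over $\E$, and the image of $f^{-1}\fg(\cB)$ in it is an open compact subgroup. We normalize the Haar measure on each closed subgroup of $f^{-1}L/fL$ by giving volume $1$ to its intersection with this image. If $fL\subset L_p\subset f^{-1}L$, we get in this way a measure $\vol_p$ on $L_p/fL$.

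\begin{Lem}\label{L:cocycle}
For such $p$, for $\gamma\in\HH$ and for measurable $A\subset L_p/fL$ we have
$$
\vol_{\gamma p}(\gamma A)=q^{2h^\vee\beta(\gamma,p)}\vol_p(A).
$$
\end{Lem}

\begin{proof}
By an $\cA$-lattice we mean the $\cA$-span of a basis of $\fg(\F)$. Let $L'$ be one. If $P''\subset P'$ are $\cO_\F$-lattices, the image of $L'\cap P'$ is an $\cO$-lattice in the $\K$-vector space $P'/P''$. Thus $L'$ defines a norm on the relative determinant line of any two $\cO_\F$-lattices $P',P''$. Let $[L',L'';P',P'']$ be the ratio of the norms defined by $L'$ and $L''$.

Suppose that $L''\subset L'$. With the appropriate orientation of the determinant line, $[L',L'';P',P'']$ is then the ratio of the volumes of the images of $L'\cap P'$ and $L'\cap P''$ in $L'/L''$. Indeed, by multiplicativity we may assume $P''\subset P'$, and then both numbers equal the index of $(L''\cap P')+(L'\cap P'')$ in $L'\cap P'$.

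Put $P=\fg(\cO_\F)$. The $2h^\vee$-th power of $\hG$ is the determinant extension of the adjoint representation (cf. \cite[\S2.3]{BK}). Its elements are pairs consisting of $g\in\GG$ and a non-zero vector in the relative determinant of $gP$ and $P$. The splitting over $\HH$ is given by the vectors of norm $1$ with respect to $L$.

Write $p=k\HH$ and $\gamma k=k'\gamma'$ with $k,k'\in G(\cO_\F)$ and $\gamma'\in\HH$. The product of the lifts of $\gamma$ and $k$ has norm $1$ with respect to $L$. The product of the lifts of $k'$ and $\gamma'$ has norm $1$ with respect to $k'L=L_{\gamma p}$. Hence
$$
q^{2h^\vee\beta(\gamma,p)}=[L_{\gamma p},L;\gamma P,P]=\frac{[L_{\gamma p},fL;\gamma P,P]}{[L,fL;\gamma P,P]} .
$$
The numerator is $\vol_{\gamma p}(\gamma A)/\vol_p(A)$. The denominator is the modulus of $\gamma$ on $L/fL$, which is $1$ because $\det\operatorname{Ad}\gamma=1$.
\end{proof}

The sign of $\beta$ in this lemma depends only on the choice of a generator of the central subgroup $\ZZ$. The proof of Proposition \ref{P:measure} shows that our choice makes $c=-h^\vee$ the critical level, so it agrees with \cite{BK}.

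\section{Hecke operators with compact support}

This section is devoted to the proof of Theorem \ref{T:main}.

\subsection{The orbits}\label{SS:orbits}
We regard $\cM$ as a closed subset of $X$ and write $O_\tau$ for the $\HH$-orbit of $\tau\in\cM$. For $f\in\cO_\F^*$ let $\deg f$ be the $x$-adic valuation of $f\bmod t$. Put $|\tau|=\sum_i\deg\omega_i(\tau)$, where the $\omega_i$ are the fundamental weights. This is a locally constant function on $\cM$.

For a dominant weight $\omega$ let $V_\omega$ be the Weyl module with lowest weight $-\omega$. For $p=g\HH$ and $\tau\in\cM$ we write $p\preceq\tau$ if $\omega(\tau)g$ maps $V_\omega(\cA)$ to itself for every $\omega$.

\begin{Lem}\label{L:order}
\begin{enumerate}
\item The relation $\preceq$ is closed in $X\times\cM$. For each $\tau$ the set $\{p\mid p\preceq\tau\}$ is compact, is $\HH$-invariant and contains $O_\tau$.
\item If $\tau',\tau\in\cM$ and $\tau'\preceq\tau$, then $|\tau'|\leq|\tau|$, with equality only for $\tau'=\tau$. In particular, the orbits $O_\tau$ are pairwise disjoint.
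\end{enumerate}
\end{Lem}

\begin{proof}
Invariance is clear, and $\tau\preceq\tau$ because $\alpha(\tau)\in\cA$ for $\alpha>0$. If $g\in G(\cO_\F)$, the relation says that the matrix entries of $\omega(\tau)g$ lie in $\cB$. This can be tested modulo the powers of $t$, so it is a closed condition. It bounds $g$ modulo each $t^n$, since a finite sum of Weyl modules is faithful. This proves (1).

If $\tau'\preceq\tau$, then $\omega_i(\tau/\tau')\in\cB$ for all $i$. An element of $\cB\setminus t\cB$ has non-negative degree, and it is a unit if its degree is $0$. This proves (2).
\end{proof}

Fix $\tau\in\cM$. Put $f=\prod_{\alpha>0}\alpha(\tau)$ and $R=\cA/f^m\cA$ with $m$ large. This is a finite-dimensional $\E$-algebra. The locally compact group $G(R)$ is generated by its root subgroups, so $\HH\to G(R)$ is onto. Hence $O_\tau=G(R)/S$, where $S$ is the image of $\HH\cap\tau\HH\tau^{-1}$. We give $O_\tau$ the quotient topology. Its inclusion in $X$ is continuous, because $G(\cB)$ maps onto an open subgroup of $G(R)$. By Lemma \ref{L:cocycle}, $\beta$ descends to a locally constant cocycle on $G(R)\times O_\tau$.

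The group $S$ is a product over the curves $C$ dividing $f$. The factor at $C$ is the image of the fixer of the segment $[0,\lambda_C(\tau)]$ in the building for the $C$-adic valuation. By \cite{BT}, therefore, $S$ is generated by $T(R)$ and by its intersections with the root subgroups. It contains $B^-(R)$. Hence the $U(R)$-orbit of $\tau$, which is
$$
U_\tau=U(\cA)/\tau U(\cA)\tau^{-1},
$$
is open in $O_\tau$, and its complement has measure zero.

\subsection{The construction of $\mu_\tau$}
Let $\mu_\tau$ be the measure $q^{c\beta(u,\tau)}du$ on $U_\tau\subset X$. In other words, $\mu_\tau=\int_{U_\tau}u\tau\delta\,du$.

\begin{Prop}\label{P:measure}
\begin{enumerate}
\item The orbit $O_\tau$ carries a non-zero $\HH$-invariant distribution if and only if $\tau\in\cM_c$. In that case the invariant distributions on $O_\tau$ are the multiples of $\mu_\tau$.
\item For $\tau,\tau'\in\cM_c$ the measure $\mu_\tau$ has finite total variation, and $\mu_\tau*\mu_{\tau'}=\mu_{\tau\tau'}$.
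\end{enumerate}
\end{Prop}

This implies Theorem \ref{T:main}(1). Indeed, $\mu_\tau$ is then a finite invariant measure on a relatively compact set, so it lies in $\cH_c^\cpt$. Finite measures are determined by their images in $D$, and the $\mu_\tau$ are carried by disjoint sets. So they are linearly independent.

\begin{proof}
(1) Let $j:S\to\mathbb R_{>0}$ be the character by which $S$ scales volumes at the point $\tau\in G(R)/S$. By the standard criterion for homogeneous spaces \cite{BZ}, a non-zero invariant distribution exists if and only if
\begin{equation}\label{E:modular}
q^{c\beta(s,\tau)}=j(s)\quad\text{for all }s\in S.
\end{equation}
It is then unique up to a scalar, and it is a smooth measure. Its restriction to $U_\tau$ is $U(R)$-invariant, so it is a multiple of $\mu_\tau$.

The root subgroups are torsion groups, so the homomorphisms $\beta(\cdot,\tau)$ and $j$ are trivial on their intersections with $S$. It remains to consider $s\in T(R)$. Let $\nu_C\in\Lambda$ be the valuation of the image of $s$ in $T(\E_C)$. The $\nu_C$, for $C$ dividing $f$, can be prescribed arbitrarily. Put $e=\sum_Cd_C(\lambda_C(\tau),\nu_C)$. The number $j(s)$ is the modulus of $s$ on $\bigoplus_{\alpha>0}\fg_\alpha(\cA/\alpha(\tau)\cA)$, so
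$$
j(s)=\prod_C\prod_{\alpha>0}q^{-d_C\la\alpha,\lambda_C(\tau)\ra\la\alpha,\nu_C\ra}=q^{-h^\vee e}.
$$
The lattice $L_\tau$ is obtained from $L$ by multiplying each $\fg_\alpha(\cA)$ by $\alpha(\tau)$. The modulus of $s$ on $L/fL$ is $1$. When we pass to $L_\tau/fL$, the positive roots contribute a factor $j(s)^{-1}$, and so do the negative ones. Lemma \ref{L:cocycle} now gives $\beta(s,\tau)=e$. Thus \eqref{E:modular} reads $\zeta^e=1$, which is the condition defining $\cM_c$.

(2) Assume first that $c=-h^\vee$. Then all the $\mu_\tau$ are positive invariant measures, possibly of infinite mass. Elements of $U(\cA)$ have unique lifts of finite order to $\tG$, so conjugation by $\tau$ respects these lifts. Also $U(\cB)\cap\tau U(\cA)\tau^{-1}=\tau U(\cB)\tau^{-1}$, so the normalizations of $du$ are compatible with integration in stages. Hence
\begin{equation}\label{E:product}
\mu_{\tau\tau'}=\int_{U_\tau}u\tau\mu_{\tau'}\,du=\int_Xk\mu_{\tau'}\,d\mu_\tau(k),
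\end{equation}
where the second equality uses the $\HH$-invariance of $\mu_{\tau'}$.

Elements $k\in G(\cO_\F)$ preserve total mass. So the mass of $\mu_\tau$, a number in $(0,\infty]$, is multiplicative in $\tau$. A positive power of any $\tau$ is a product of elements $\lambda(f_C)$ with $\lambda\in\Lambda_+$. It is therefore enough to prove finiteness for $\tau=\lambda(f_C)$.

Lift the finite field of constants and a uniformizer of $\E_C$ to the completion of $\cA$ at $C$. This identifies the completion with $\E_C[[f_C]]$, compatibly with the topologies on the quotients by powers of $f_C$. No separability is needed here. Then $O_\tau$ becomes the set of $\E_C$-points of the orbit $\Gr^\lambda$ in the affine Grassmannian, and the spaces $L_p/fL$ become the fibres of a vector bundle on its closure $\overline\Gr{}^\lambda$.

We use the following result (\cite[Theorems 2.4, 2.5 and \S2.6]{BK}). The determinant of this bundle has a square root $\cL_\crit$, whose restriction to $\Gr^\lambda$ is equivariantly isomorphic to the canonical bundle. Moreover, every continuous metric on $\cL_\crit$ over $\overline\Gr{}^\lambda(\E_C)$ defines a measure of finite mass on $\Gr^\lambda(\E_C)$.

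The Haar measures of Section \ref{SS:cocycle} vary in a locally constant way with the subspace, so they give such a metric. By Lemma \ref{L:cocycle}, an element $\gamma\in\HH$ multiplies norms in the fibre of $\cL_\crit$ at $p$ by $q^{h^\vee\beta(\gamma,p)}$. So its Jacobian with respect to the resulting finite measure is $q^{-h^\vee\beta(\gamma,p)}$. This means that the measure is invariant at the critical level. By (1) it is a multiple of $\mu_\tau$.

Now let $c$ be arbitrary. If $\zeta$ is a root of unity, then $|\mu_\tau|$ is the critical measure. So it is finite, and \eqref{E:product} holds by Fubini's theorem. If $\zeta$ is not a root of unity, then $\cM_c=\{1\}$. Indeed, for $\tau\in\cM_c$ all $\lambda_C(\tau)$ vanish, so a power of $\tau$ lies in $T(\cB)$. But $\cO_\F^*/\cB^*$ has no torsion: use Hensel's lemma for primes not dividing $q$, and compare coefficients for the prime dividing $q$.
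\end{proof}

\subsection{Compact invariant subsets}
We now show that no other orbits can occur in the support of an element of $\cH_c^\cpt$. Let $\cK\subset\F$ be the field of fractions of $\cA$.

\begin{Prop}\label{P:rational}
Every compact $\HH$-invariant subset $Y\subset X$ is a union of orbits $O_\tau$ with $\tau\in\cM$.
\end{Prop}

\begin{proof}
We first claim that if $g\HH\in Y$, then the point $g^{-1}B$ of $G/B$ is defined over $\cK$. We may assume that $g\in G(\cO_\F)$. Let $V$ be a Weyl module with regular highest weight $\omega$ and highest vector $v$, so that $G/B$ is embedded in $\mathbb P(V)$. Fix a regular $\nu\in\Lambda_+$, and for $m\geq1$ write
$$
\nu(t)^mg=k_m\gamma_m,\qquad k_m\in G(\cO_\F),\quad\gamma_m\in\HH .
$$
All the points $k_m\HH$ lie in $Y$. So the reductions $\bar k_m\in G(\K)$ stay in a compact set, and there is an $e$ such that $w_m=x^e\bar k_m^{-1}v$ lies in $V(\cO)$ for all $m$. We have $k_mw_m\equiv x^ev$ modulo $t$. Therefore
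$$
v_m=t^{m\la\omega,\nu\ra}\nu(t)^{-m}k_mw_m\in(x^e+t\cO_\F)\,v+t^mV(\cO_\F).
$$
On the other hand, $g^{-1}v_m=t^{m\la\omega,\nu\ra}\gamma_m^{-1}w_m$ lies in $V(\cA)\cap V(\cO_\F)=V(\cB)$, which is compact. A limit point $w\in V(\cB)$ of this sequence satisfies $gw\in(x^e+t\cO_\F)v$. So $w$ is a non-zero vector on the line $g^{-1}\F v$, and the claim follows.

Since $Y$ is invariant, $g^{-1}$ takes every $\HH$-conjugate of $B$ to a Borel subgroup defined over $\cK$. Applying this to $B$ and $B^-$, we get $g^{-1}\in G(\cK)s$ with $s\in T(\F)$. Apply it next to $uB^-u^{-1}$, where $u\in U(\FF_q)$ is a product of non-trivial elements of all the simple root subgroups. We get $sus^{-1}\in U(\cK)$, so $\alpha(s)\in\cK$ for all simple roots $\alpha$. Thus the image of $g$ in the adjoint group lies in $G_{ad}(\cK)$.

This image is integral away from finitely many curves. Use the Cartan decomposition at each of them, together with the surjectivity of $\HH\to G(\cA/f\cA)$ for all $f\neq0$. We find $\gamma\in\HH$ and dominant coweights $\lambda_C$ such that the image of $\gamma g$ lies in $\prod_C\lambda_C(f_C)\cdot G_{ad}(\cA)$. Since $\operatorname{Pic}\cA=0$, the group $G_{ad}(\cA)$ is the product of $T_{ad}(\cA)$ and the image of $\HH$. Hence $\HH g\HH$ contains an element $\tau\in T(\F)$ with $\alpha(\tau)\in\cA$ for all $\alpha>0$.
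\end{proof}

\subsection{End of the proof}
Let $\mu\in\cH_c^\cpt$ have support $Y$. The group $\HH$ acts on locally constant functions, dually to its twisted action on distributions. By a \emph{coboundary} we mean a finite sum of functions $\gamma\phi-\phi$. We claim that:

\medskip
$(*)$ \emph{A locally constant function $\phi$ on $Y$ such that $\mu_\tau(\phi)=0$ for all $\tau\in\cM_c\cap Y$ is a coboundary.}
\medskip

The proof is an instance of Bernstein's localization principle \cite{Be}. Let $Y_d$ be the union of the orbits $O_\tau\subset Y$ with $|\tau|=d$. The set $\cM\cap Y$ is compact, so by Proposition \ref{P:rational} finitely many $Y_d$ cover $Y$. By Lemma \ref{L:order} the sets $Y_{\leq d}=\bigcup_{d'\leq d}Y_{d'}$ are closed. By the same lemma the map $\pi:Y_d\to\cM\cap Y$ with fibres $O_\tau$ has closed graph, so it is continuous. In particular each $O_\tau\subset Y$ is locally closed. By Baire's theorem its induced topology is that of Section \ref{SS:orbits}.

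Suppose that $\phi$ is as in $(*)$ and vanishes on $Y_{\leq d-1}$. Then $\phi|_{Y_d}$ has compact support. By Proposition \ref{P:measure}(1), its restriction to any fibre of $\pi$ is killed by all invariant distributions on that fibre. So this restriction is a coboundary of compactly supported functions. Extend these functions to $Y_d$, keeping the supports compact. The resulting coboundary agrees with $\phi$ on the fibre, and hence over a neighbourhood of the corresponding point of $\cM\cap Y$.

Using a finite partition of $\cM\cap Y$ into open sets, we conclude that $\phi|_{Y_d}$ is a coboundary of compactly supported functions on $Y_d$. Extend them by zero to $Y_{\leq d}$, and then to locally constant functions on $Y$. Subtracting the resulting coboundary from $\phi$, we get a function which satisfies the assumption of $(*)$ and vanishes on $Y_{\leq d}$. Now $(*)$ follows by induction.

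Apply $(*)$ to functions on the finite image of $Y$ in $X_n$. We see that $\mu_n$ kills every function killed by all $\iota_n(\mu_\tau)$ with $\tau\in\cM_c\cap Y$. So $\mu_n$ is a linear combination of these elements. This proves Theorem \ref{T:main}(2).

Since $\bigcap_n\ker\iota_n=0$, the algebra $\cH_c^\cpt$ is commutative, and it equals $\CC$ exactly when $\cM_c=\{1\}$. We have seen that this holds if $\zeta$ is not a root of unity. If $\zeta^m=1$, then $\cM_c$ contains $\lambda(x)^m$ for all $\lambda\in\Lambda_+$. This proves (3). \qed

\subsection{Good curves are not enough}\label{SS:good}
Let $c=-h^\vee$. For a good curve $C$, the operator attached to $(C,\lambda)$ in \cite{BK} is given by an invariant measure on $O_{\lambda(f_C)}$, so it is a multiple of $\mu_{\lambda(f_C)}$. Let us check that $\iota_2(\cR[\Lambda_+])\neq\iota_2(\CC[\cM])$.

A continuous $\FF_q[[t]]$-automorphism $\theta$ of $\cB$ acts on $X$ and on $H_2$, and Lemma \ref{L:cocycle} shows that $\theta\mu_\tau=\mu_{\theta\tau}$. Translations of $x$ by $t^2\FF_q[[t]]$ act trivially on $X_2$. So $\iota_2(\mu_{\lambda(x-a)})$ depends only on $a\bmod t^2$. The automorphism $\theta:x\mapsto x+x^2$ does not change good curves modulo $t^2$. Hence it fixes $\iota_2(\cR[\Lambda_+])$ pointwise.

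Now take $\tau=\lambda(x^m-t)$, where $\lambda\in\Lambda_+$ is primitive and $m\geq2$ is prime to $q$. Suppose that $\theta$ fixes $\iota_2(\mu_\tau)$. By positivity, the image of $\theta\tau$ in $X_2$ lies in the image of $O_\tau$. As in Lemma \ref{L:order}, this gives $\omega_i(\tau/\theta\tau)\in\cB+t^2\cO_\F$ for all $i$. But the coefficient of $t$ in $\omega_i(\tau/\theta\tau)$ is $-m\la\omega_i,\lambda\ra x^{1-m}$ plus terms of higher order in $x$. For some $i$ it is not in $\cO$, a contradiction.

\section{The depth filtration}\label{S:depth}

This section contains the proof of Theorem \ref{T:whole}. It is independent of the previous section, and $c$ is arbitrary.

\subsection{Moy--Prasad subgroups}
Let $\fY$ be the building of $G$ over $\F$. Let $I\subset G(\cO_\F)$ be the Iwahori subgroup fixing $\Delta$. The Iwasawa decomposition of $G(\K)$ gives $\GG=\HH I$. Hence each $\HH$-orbit in $\fY$ meets $\Delta$ exactly once, and $\HH_y\Delta$ is a neighbourhood of $y\in\Delta$.

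By an affine root we mean a function $a=\alpha+n$ on the standard apartment, where $n\in\ZZ$ and either $\alpha$ is a root, or $\alpha=0$ and $n>0$. Accordingly we put $U_a=U_\alpha(t^n\cO_\F)$ or $U_a=T(1+t^n\cO_\F)$. The group $G_{y,r+}$ is generated by the $U_a$ with $a(y)>r$. For $r>0$ the group $G_{y,r}$ is generated by those with $a(y)\geq r$. For other points of $\fY$ these groups are defined by conjugation \cite{MP}. Each of the groups $U_a$, $G_{y,r+}$, $G_{y,r}$ lies in a conjugate of $G(\cO_\F)$ and is divisible by the integers prime to $q$. So it lifts uniquely to $\tG$.

For $z=(y,s)\in\fY\times[0,\infty)$ we call $s$ the \emph{height} of $z$. Put $J_z=G_{y,s+}$, and let $M_z$ be the space of $J_z$-coinvariants of $M$. By Section \ref{SS:X} it is a smooth representation of the central extension of $G_y/J_z$. If $z'$ is close to $z$, then $J_z\subset J_{z'}$, and we have a projection $M_z\to M_{z'}$.

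For an interval $\cI\subset[0,\infty)$ let $\cH_c(\cI)$ be the space of families $\mu_z\in M_z$, $z\in\fY\times\cI$, such that:
\begin{enumerate}
\item[(i)] $\gamma\mu_z=\mu_{\gamma z}$ for all $\gamma\in\HH$;
\item[(ii)] for each $z$ and all $z'$ close enough to $z$, the projection of $\mu_z$ is $\mu_{z'}$.
\end{enumerate}
Such a family defines endomorphisms $g\delta\mapsto g\mu_{g^{-1}z}$ of the spaces $M_z$. They commute with $\tG$ and with the projections, and every family of endomorphisms with these properties arises in this way. We let them act on the right; this makes $\cH_c(\cI)$ an algebra. Restricting to $\Delta$, we see that $\cH_c(\{r\})$ is the algebra $\cH_c^r$ of Section \ref{SS:whole}.

\begin{Lem}\label{L:convex}
Let $\mu\in\cH_c(\cI)$ and let $Q$ be a quotient space of $M$. The image of $\mu_z$ in $Q$ is the same for all $z\in\fY\times\cI$ such that $M\to Q$ factors through $M_z$.
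\end{Lem}

\begin{proof}
Let $z$ lie on a segment $[z_1,z_2]$. Work in an apartment containing this segment. Each $U_a$ among the generators of $J_z$ lies in $J_{z_1}$ or in $J_{z_2}$, because $a(y)-s$ is an affine function. So the set of points $z$ in the lemma is convex. By (ii), the image of $\mu_z$ in $Q$ is locally constant on it.
\end{proof}

\begin{Cor}\label{C:intervals}
\begin{enumerate}
\item We have $\cH_c([0,\infty))=\cH_c$ and $\cH_c([0,r])=\cH_c^r$.
\item There is an integer $N>0$, depending only on $G$, with the following property. If $\cI$ is a bounded interval containing $0$ and $r$ is the largest element of $\cI\cap\frac1N\ZZ$, then $\cH_c(\cI)=\cH_c^r$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Lemma \ref{L:convex}, $\mu_z$ projects to $\mu_{z'}$ whenever $J_z\subset J_{z'}$. The groups $\Gamma_n$ occur among the $J_z$ and are cofinal, so $\cH_c([0,\infty))=D^\HH$. The lemma also shows that for $\cI'\subset\cI$ the restriction $\cH_c(\cI)\to\cH_c(\cI')$ is bijective, provided that each $J_z$ of height in $\cI$ contains some $J_{z'}$ of height in $\cI'$. This applies to $\{r\}\subset[0,r]$.

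For (2), let $z=(y,s)$ with $y$ in the standard apartment. Consider the points $z'=(y',s')$ such that $s'\geq0$, and $a(y')\leq s'$ for all $a$ with $a(y)\leq s$. They satisfy $J_{z'}\subset J_z$, and they form a polyhedron which contains $z$ and contains no line. So the height attains its minimum at a vertex. The defining inequalities have integral constant terms, and their linear parts belong to a fixed finite set. By Cramer's rule the minimum lies in $\frac1N\ZZ$ for some $N$ independent of $z$.
\end{proof}

The main step is the following.

\begin{Prop}\label{P:lift}
Let $r>0$.
\begin{enumerate}
\item There are central idempotents $e_1,e_2,\ldots$ in $\cH_c([0,r])$ which restrict to $1$ in $\cH_c([0,r))$, such that each element restricting to $0$ is killed by $e_m$ for all large $m$.
\item The restriction $\cH_c([0,r])\to\cH_c([0,r))$ is surjective.
\end{enumerate}
\end{Prop}

Let us deduce Theorem \ref{T:whole}(1) before proving this. Corollary \ref{C:intervals} gives $\cH_c=\varprojlim\cH_c^r$ and shows that we need only consider $r\in\frac1N\ZZ$. For such $r>0$ we have $\cH_c([0,r))=\cH_c^{r-1/N}$. Take a homomorphism from a finitely presented algebra to $\cH_c^{r-1/N}$, and lift the images of the generators to $\cH_c^r$. The relations are finitely many polynomials without constant term, and their values are killed by some $e_m$. Multiplying the lifted generators by $e_m$, we obtain a lift of the homomorphism. Repeating this step, we obtain a lift to $\cH_c$. Surjectivity is the case of a free algebra on one generator.

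\subsection{The Fourier transform}\label{SS:fourier}
Fix $r>0$ and $y\in\Delta$. The group $\bar G_y=G_y/G_{y,0+}$ is the group of $\K$-points of a split reductive group with maximal torus $T$. The image of $\HH_y$ in it is the group $\bar G_y(\cO)$ of $\cO$-points. The group $\bar G_y$ acts linearly on the $\K$-vector space $V_y=G_{y,r}/G_{y,r+}$, and this representation is defined over $\cO$. Its weights are the linear parts of the affine roots with $a(y)=r$.

Fix a character $\psi$ of $\K$ which is trivial on $\cO$ but not on $x^{-1}\cO$. For $\xi\in V_y^*$ let $Q_\xi$ be the space of $(V_y,\psi\circ\xi)$-coinvariants of $M_{y,r}$. Write $v(\xi)$ for the image of $v\in M_{y,r}$ in $Q_\xi$. As for any smooth representation of $V_y$ (cf. \cite{BZ}), $M_{y,r}$ is the space of compactly supported sections of a sheaf on $V_y^*$ with stalks $Q_\xi$. In particular, each open and closed set $\Omega\subset V_y^*$ defines a projector $1_\Omega$ on $M_{y,r}$. Taking coinvariants of a subspace of $V_y$ amounts to restricting sections to its annihilator.

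For a real coweight $\nu$, let $V_y^{*,\nu>0}$ be the sum of the weight spaces of $V_y^*$ whose weights are positive on $\nu$. We use similar notation for other inequalities. Put
$$
\cN_y=\HH_y\cdot\bigcup_\nu V_y^{*,\nu>0}.
$$
If $z$ is close to $(y,r)$, then $G_{y,r+}\subset J_z\subset G_{y,r}$, so $J_z$ has an annihilator $J_z^\perp\subset V_y^*$. For $z=(y+\nu,r-\epsilon)$ it equals $V_y^{*,\nu\geq\epsilon}$. This has two consequences.

\smallskip
(a) The set $\cN_y$ is the union of the $J_z^\perp$ over all $z$ of height $<r$ in any small neighbourhood of $(y,r)$.

\smallskip
(b) Let $y'=y+\nu\in\Delta$ be close to $y$. Then $M_{y,r}\to M_{y',r}$ is the restriction to $V_y^{*,\nu\geq0}$. The action of $V_{y'}$ on $M_{y',r}$ corresponds to the projection
$$
\operatorname{pr}:V_y^{*,\nu\geq0}\to V_y^{*,\nu=0}=V_{y'}^* .
$$

We shall cut off sections by means of the $\bar G_y$-invariant sets
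$$
\Omega_y^m=\bar G_y\cdot x^mV_y^*(\cO).
$$

\begin{Lem}\label{L:Omega}
\begin{enumerate}
\item The sets $\Omega_y^m$ are open and closed, they decrease with $m$, and their intersection is $\cN_y$.
\item In the situation of {\rm(b)} we have $\Omega_y^m\cap V_y^{*,\nu\geq0}=\operatorname{pr}^{-1}(\Omega_{y'}^m)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The sets are clearly open and decreasing. By the Cartan decomposition $\Omega_y^m=\bar G_y(\cO)\Theta^m$, where $\Theta^m=T(\K)x^mV_y^*(\cO)$. The non-zero weight components of a vector keep their valuations under small perturbations, and the zero components impose no condition for lying in $\Theta^m$. So $\Theta^m$ is closed. It is also clear that $\bigcap_m\Theta^m=\bigcup_\nu V_y^{*,\nu>0}$. Both remaining assertions now follow from the compactness of $\bar G_y(\cO)$.

(2) Only the signs of the roots on $\nu$ matter, so we may replace $\nu$ by an element of $\Lambda$. It defines a parabolic subgroup $P\subset\bar G_y$ which preserves $V_y^{*,\nu\geq0}$ and has Levi factor $\bar G_{y'}$. Let $\xi\in V_y^{*,\nu\geq0}$.

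Suppose that $\xi\in\Omega_y^m$. Since $\bar G_y=\bar G_y(\cO)P$, some $g\in P$ takes $\xi$ into $x^mV_y^*(\cO)$. Then the Levi component of $g$ takes $\operatorname{pr}(\xi)$ into $x^mV_{y'}^*(\cO)$. Conversely, suppose that $g\in\bar G_{y'}$ takes $\operatorname{pr}(\xi)$ into $x^mV_{y'}^*(\cO)$. Then $\nu(x)^ng\xi\in x^mV_y^*(\cO)$ for large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{P:lift}}
(1) Let $e_m$ act by the identity on $M_z$ for $z$ of height $<r$, and by $1_{\Omega_y^m}$ on $M_{y,r}$ for $y\in\Delta$. Since $\Omega_y^m$ is $G_y$-invariant, this extends to a $\tG$-equivariant family of endomorphisms. It commutes with the projections, by (a), (b) and Lemma \ref{L:Omega}. It is central, because every element of $\cH_c([0,r])$ commutes with the action of $V_y$ on $M_{y,r}$.

Suppose that $\mu$ restricts to $0$. By (a), the support of $\mu_{y,r}$ does not meet $\cN_y$. This support is compact, so it does not meet $\Omega_y^m$ for large $m$. Only finitely many triples $(G_y,G_{y,r},G_{y,r+})$ occur for $y\in\Delta$, and $\mu_{y,r}$ depends only on the triple. Hence $e_m\mu=0$ for large $m$.

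\smallskip
(2) Let $\mu\in\cH_c([0,r))$ and $y\in\Delta$. For $\xi\in\cN_y$ choose $z$ as in (a) with $\xi\in J_z^\perp$, and let $\sigma(\xi)$ be the image of $\mu_z$ in $Q_\xi$. By Lemma \ref{L:convex} it does not depend on $z$, and by (i) the function $\sigma$ is $\HH_y$-equivariant. We claim that there is an $\HH_y$-invariant vector $v_y\in M_{y,r}$ with
\begin{equation}\label{E:extend}
v_y(\xi)=\sigma(\xi)\quad\text{for all }\xi\in\cN_y .
\end{equation}

Choose finitely many $z_i$ as in (a) such that $\cN_y=\bigcup_i\HH_yJ_{z_i}^\perp$. Lift each $\mu_{z_i}$ to a vector $v_i\in M_{y,r}$. An open subgroup $\HH'$ of the compact group $\HH_y$ fixes all the $v_i$. For $\gamma\in\HH_y$ the vector $\gamma v_i$ then agrees with $\sigma$ on the closed set $\gamma\HH'J_{z_i}^\perp$. There are finitely many such sets, and they cover $\cN_y$.

These vectors can be glued one at a time. Suppose that $v$ and $v'$ agree with $\sigma$ on closed sets $A$ and $A'$ respectively. The support of $v-v'$ meets $A$ in a compact set disjoint from $A'$. Choose an open compact neighbourhood $\Omega$ of this set which is still disjoint from $A'$. Then $v'+1_\Omega(v-v')$ agrees with $\sigma$ on $A\cup A'$. So \eqref{E:extend} has a solution, and its average over $\HH_y$ is an invariant solution. This proves the claim.

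We choose $v_y$ so that it depends only on the triple $(G_y,G_{y,r},G_{y,r+})$. By \eqref{E:extend}, $v_y$ projects to $\mu_z$ for all $z$ of height $<r$ close to $(y,r)$.

Let $y'\in\Delta$ be close to $y$. Let $w\in M_{y',r}$ be the difference between $v_{y'}$ and the projection of $v_y$. For $z$ of height $<r$ close to $(y',r)$ both vectors project to $\mu_z$. By (a), $w$ vanishes on $\cN_{y'}$. Hence $w$ vanishes on $\Omega_{y'}^m$ for large $m$. Only finitely many such vectors $w$ occur, so one $m$ works for all of them.

Put $\mu_{y,r}=1_{\Omega_y^m}v_y$ for $y\in\Delta$. This vector is $\HH_y$-invariant, and it still satisfies \eqref{E:extend}. By Lemma \ref{L:Omega}(2) and the choice of $m$, it projects to $\mu_{y',r}$ for $y'\in\Delta$ close to $y$. Extending by (i), we obtain an element of $\cH_c([0,r])$ which restricts to the given one. \qed

\subsection{Matrix algebras}
It remains to prove Theorem \ref{T:whole}(2). Let $a_0,\ldots,a_\ell$ be the simple affine roots. They satisfy $\sum n_ia_i=1$, where $n_i>0$ and $\sum n_i=h$. Put $r=1/h$, and let $b\in\Delta$ be the point at which all the $a_i$ equal $r$. Then $G_b=I$, and
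$$
I/G_{b,r+}=T(\K)\ltimes V,\qquad V=V_b=\K^{\ell+1},
$$
with one coordinate for each $a_i$. The representation $M_{b,r}$ is compactly induced from the trivial representation of $T(\cO)\ltimes V(\cO)$, which is the image of $\HH_b$.

Let $V^*_{\rm gen}\subset V^*$ be the set of vectors with all coordinates non-zero. Let $v\in M_{b,r}$ be an $\HH_b$-invariant vector supported in $V^*_{\rm gen}$. Put $\mu_{\gamma b,r}=\gamma v$ for $\gamma\in\HH$, and $\mu_z=0$ at all other points of height $\leq r$. This family lies in $\cH_c([0,r])$. Indeed, let $z=(y,s)\neq(b,r)$ be close to $(b,r)$, with $s\leq r$. The relation $\sum n_ia_i=1$ shows that $a_i(y)>s$ for some $i$. So $J_z^\perp$ does not meet $V^*_{\rm gen}$, and $v$ projects to $0$ in $M_z$.

Choose distinct $\nu_1,\ldots,\nu_l\in\Lambda$. Let $\Xi\subset V^*_{\rm gen}$ be the set of vectors all of whose coordinates have valuation $n$, and put $\Xi_i=\nu_i(x)\Xi$. These sets are open, compact, $T(\cO)$-invariant and pairwise disjoint. Take $n$ so large that they all lie in $V^*(\cO)$, and define
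$$
v_{ij}=\nu_i(x)\nu_j(x)^{-1}\,1_{\Xi_j}\delta\in M_{b,r}.
$$
The $V$-module generated by $\delta$ is the space of locally constant functions on $V^*(\cO)$, so $v_{ij}\neq0$. The vector $v_{ij}$ is $T(\cO)$-invariant. It is supported in $\Xi_i\subset V^*(\cO)$, so it is also $V(\cO)$-invariant. Hence it defines an element of $\cH_c^r$. Right multiplication by $v_{i'j'}$ commutes with $I$ and takes $\delta$ to $v_{i'j'}$. Therefore
$$
v_{ij}*v_{i'j'}=\nu_i(x)\nu_j(x)^{-1}\,1_{\Xi_j}v_{i'j'}=
\begin{cases}v_{ij'}&\text{if }j=i',\\0&\text{otherwise.}\end{cases}
$$

We have obtained an embedding $\Mat_l(\CC)\hookrightarrow\cH_c^r$ whose composition with the map to $M_{b,r}$ is injective. By Theorem \ref{T:whole}(1) it lifts to $\cH_c$. Since $\Gamma_2\subset G_{b,r+}$, the map $\cH_c\to M_{b,r}$ factors through $\iota_2$. So $\iota_2$ is injective on the lifted subalgebra.

Taking $l=2$, we see that $\iota_2(\cH_c)$ is non-commutative for every $c$. This contradicts (A) and (B). It also contradicts (C), since $\cR[\Lambda_+]$ is commutative. \qed

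\begin{thebibliography}{BKPW}

\bibitem[AD]{AD} J.~Adler and S.~DeBacker, \emph{Some applications of Bruhat--Tits theory to harmonic analysis on the Lie algebra of a reductive $p$-adic group}, Michigan Math. J. {\bf 50} (2002).

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[Be]{Be} J.~Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-archimedean case)}, Lecture Notes in Math. {\bf 1041}, Springer, 1984.

\bibitem[BZ]{BZ} J.~Bernstein and A.~Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys {\bf 31} (1976).

\bibitem[BKV]{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. {\bf 22} (2016), 2271--2311.

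\bibitem[BK]{BK} A.~Braverman and D.~Kazhdan, \emph{Some examples of Hecke algebras for two-dimensional local fields}, Nagoya Math. J. {\bf 184} (2006), 57--84; arXiv:math/0510538.

\bibitem[BK2]{BK2} A.~Braverman and D.~Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, Proc. ICM 2022, Vol.~2, 796--824.

\bibitem[BK3]{BK3} A.~Braverman and D.~Kazhdan, \emph{Square-integrable representations and Hecke eigenvalues over a local non-archimedean field}, arXiv:2610.17317.

\bibitem[BKP]{BKP} A.~Braverman, D.~Kazhdan and A.~Polishchuk, \emph{Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.

\bibitem[BKPW]{BKPW} A.~Braverman, D.~Kazhdan, A.~Polishchuk and K.~F.~Wong, \emph{Hecke operators for curves over non-archimedean local fields and related finite rings}, arXiv:2305.09595.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES {\bf 41} (1972).

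\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{Analytic Langlands correspondence for $PGL_2$ on $\mathbb P^1$ with parabolic structures over local fields}, arXiv:2106.05243.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. {\bf 5} (2003).

\bibitem[GK1]{GK1} D.~Gaitsgory and D.~Kazhdan, \emph{Representations of algebraic groups over a 2-dimensional local field}, Geom. Funct. Anal. {\bf 14} (2004); arXiv:math/0302174.

\bibitem[GK2]{GK2} D.~Gaitsgory and D.~Kazhdan, \emph{Algebraic groups over a 2-dimensional local field: some further constructions}, Progr. Math. {\bf 243}, Birkh\"auser, 2006, 97--130.

\bibitem[GR]{GR} B.~Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. {\bf 154} (2010).

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. {\bf 116} (1994).

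\bibitem[SS]{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES {\bf 85} (1997).

\end{thebibliography}

\end{document}
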